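\documentclass[11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
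\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\pow}[1]{(\!(#1)\!)}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\pn}{par}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Parameters for henselian valuations]{The number of parameters needed to define a henselian valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a condition under which a henselian valuation is definable in the language of rings with one parameter, strengthening a theorem of Krapp, Kuhlmann and Link. For tame valuations, and thus in residue characteristic $0$, this yields an exact criterion for definability and shows that one parameter always suffices. In general it does not. We determine in every characteristic which numbers occur as the least number of parameters in a definition: these are $0$, $1$ and $2$ for imperfect fields, whereas every number occurs for perfect fields of characteristic $p$ and in mixed characteristic $(0,p)$.
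\end{abstract}

\maketitle

\section{Introduction}

Many henselian valuations are definable in the language of rings; see \cite{FJ17} for a survey. This paper is about when a given henselian valuation is definable, and how many parameters its definition requires. For a valued field $(K,v)$, let $\pn(K,v)$ be the least number of elements of $K$ over which the valuation ring of $v$ is definable in the language of rings. We set $\pn(K,v)=\infty$ if there is no definition.

Our starting point is the main theorem of Krapp, Kuhlmann and Link, which we state together with the earlier discrete case due to Hong.

\begin{fact}[{\cite[Theorem~A]{KKL}, \cite[Corollary~2]{Hong}}]\label{fact:kkl}
Let $(K,v)$ be henselian. If $vK$ is not closed in its divisible hull, or is discretely ordered, then $\pn(K,v)\leq 1$.
\end{fact}

The parameter cannot be dropped in general \cite[Section~4]{KKL}. Boissonneau, De~Mase, Jahnke and Touchard have since shown that no weaker hypothesis on $vK$ alone guarantees definability.

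\begin{fact}[{\cite{BDJT}}]\label{fact:bdjt}
If an ordered abelian group has no least positive element and is closed in its divisible hull, then it is the value group of a henselian valuation that is not definable.
\end{fact}

They also express definability in residue characteristic $0$ by a condition called non-co-augmentability. We go beyond Fact~\ref{fact:kkl} by comparing $vK$ with the value groups on the residue field. Write $G\amalg B$ for the lexicographic product in which $B$ is the convex factor.

\begin{thmx}\label{thm:A}
Let $(K,v)$ be henselian. Suppose that some field elementarily equivalent to $Kv$ admits a henselian valuation with value group $B\neq\{0\}$ such that $B$ is definable, with any number of parameters, in the ordered group $vK\amalg B$. Then $\pn(K,v)\leq 1$.
\end{thmx}

Under the hypothesis of Fact~\ref{fact:kkl}, \emph{every} $B$ is definable in $vK\amalg B$ (see Remark~\ref{rem:kkl} and Example~\ref{ex:new}). For tame fields, which include all henselian fields of residue characteristic $0$, Theorem~\ref{thm:A} has a converse.

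\begin{thmx}\label{thm:B}
Let $(K,v)$ be tame.
\begin{enumerate}
\item If no field elementarily equivalent to $Kv$ admits a non-trivial tame valuation, then $\pn(K,v)=0$.
\item Otherwise, let $B$ be the value group of any such valuation. Then $v$ is definable if and only if $B$ is definable in $vK\amalg B$, and in this case $\pn(K,v)\leq 1$.
\end{enumerate}
In particular, every definable tame valuation is definable with one parameter.
\end{thmx}

Both theorems are proved in Section~\ref{sec:def}. For almost real closed fields, the link between definable valuations and definable convex subgroups goes back to Delon and Farr\'e \cite{DF}. Part (1) extends \cite[Proposition~3.7]{AHJKN}, with the same argument.

It is now natural to ask whether \emph{every} definable henselian valuation is definable with one parameter. In Section~\ref{sec:constr} we show that this is false, and we determine all possibilities.

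\begin{thmx}\label{thm:C}
Let $p$ be a prime. The finite values of $\pn(K,v)$ for henselian $(K,v)$ are exactly
\begin{enumerate}
\item $0$ and $1$, if $Kv$ has characteristic $0$;
\item $0$, $1$ and $2$, if $K$ is imperfect of characteristic $p$;
\item all integers $n\geq 0$, if $K$ is perfect of characteristic $p$;
\item all integers $n\geq 0$, if $K$ has characteristic $0$ and $Kv$ has characteristic $p$.
\end{enumerate}
\end{thmx}

That defect extensions can define valuations was discovered by Ketelsen, Ramello and Szewczyk \cite[Theorem~4.11]{KRS}. For perfectoid valuations, which have rank one, the parameters in such definitions can be removed \cite{AHJKN}. In Construction~\ref{constr:main} we arrange that no wildly ramified extension is visible over a subfield of small transcendence degree, an idea borrowed from the theory of essential dimension \cite{BR}. An amalgamation argument then moves the valuation over each such subfield. Section~\ref{sec:further} lists some remaining questions.

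\section{Preliminaries}

We use \cite{EP} for valuation theory and \cite{Hodges} for model theory. We write $\N=\{1,2,\dots\}$ and $\omega=\N\cup\{0\}$. The valuation ring, maximal ideal, value group and residue field of $(K,v)$ are $\OO_v$, $\MM_v$, $vK$ and $Kv$. If $u$ is a valuation on $Kv$, then $u\circ v$ is the composite valuation on $K$. Hahn sums are denoted by $\coprod$, Hahn fields by $k\pow{G}$, and the absolute Galois group of $K$ by $G_K$. Transcendence degrees are taken over the prime field. Unless stated otherwise, definability allows parameters and refers to the pure field or the pure ordered group. Note that $\pn(K,v)$ depends only on the theory of $(K,v)$.

We call a structure \textbf{rich} if it is $\aleph_1$-saturated and all its reducts are strongly $\aleph_1$-homogeneous. Every structure has a rich elementary extension (cf.\ \cite[Section~10.4]{Hodges}). By compactness, a definable set in a rich structure is definable in a given reduct over a finite tuple if and only if it is invariant under the automorphisms of that reduct fixing the tuple.

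The \textbf{canonical henselian valuation} $v_K$ is invariant under all automorphisms of $K$ and comparable with every henselian valuation $v$ on $K$. If $Kv$ is separably closed, then $v$ refines $v_K$ and $Kv_K$ is separably closed. Otherwise $v$ coarsens $v_K$, is comparable with all henselian valuations on $K$, and equals $v_K$ only if it has no proper henselian refinement (see \cite[Section~4.4]{EP}).

\begin{lemma}\label{lem:trdeg}
Let $(K,v)$ be henselian with $Kv$ not separably closed. If $v$ is definable over a subfield $F$ of finite transcendence degree, then $\pn(K,v)\leq\trdeg F$.
\end{lemma}

\begin{proof}
We may assume that $(K,v)$ is rich. Let $\sigma$ be an automorphism of $K$ fixing a transcendence basis of $F$. Some positive power of $\sigma$ fixes the finitely many parameters of the definition and hence preserves $\OO_v$. As $\sigma\OO_v$ and $\OO_v$ are comparable, they are equal.
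\end{proof}

A henselian field is \textbf{separably tame} if its absolute ramification group is trivial, and \textbf{tame} if it is also perfect. In residue characteristic $p>0$, a henselian field is tame if and only if it is defectless with $p$-divisible value group and perfect residue field. Immediate extensions of tame fields by tame fields are elementary \cite[Theorem~1.4]{Kuh}.

We call a subfield $F$ of $(K,w)$ a \textbf{base} if $wK/wF$ is torsion free and one of the following holds: $K$ and $F$ are tame; or $K$ and $F$ are non-trivially valued separably tame fields of characteristic $p$ with a common finite $p$-basis. The relative embedding property and relative model completeness of these classes give the following (see also \cite{Ans}).

\begin{fact}[{\cite[Theorem~7.1]{Kuh}, \cite[Theorem~5.1]{KP}}]\label{fact:rep}
Let $F$ be a base of $(K,w)$ and let $(K^*,w)$ be a $|K|^+$-saturated elementary extension of $(K,w)$. Any pair of elementary embeddings $wK\to wK^*$ over $wF$ and $Kw\to K^*w$ over $Fw$ is induced by an elementary embedding $(K,w)\to(K^*,w)$ over $F$.
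\end{fact}

We use it in the following form (cf.\ \cite[Lemma~3.1]{JS}).

\begin{lemma}\label{lem:se}
Let $F$ be a base of $(K,w)$, and let $X$ be a subset of $wK$ (of $Kw$) that is definable in $(K,w)$ over $F$. Then $X$ is definable in the ordered group $wK$ over $wF$ (in the field $Kw$ over $Fw$).
\end{lemma}

\begin{proof}
Since $F$ remains a base in elementary extensions, we may assume that $(K,w)$ is sufficiently saturated. Let $c,c'$ have the same type over $wF$ in $wK$ (over $Fw$ in $Kw$). By Fact~\ref{fact:rep}, some elementary embedding of $(K,w)$ over $F$ maps $c$ to $c'$. So $c\in X$ if and only if $c'\in X$, and compactness applies.
\end{proof}

We need three standard facts on ordered abelian groups. First, an $\aleph_1$-saturated abelian group is pure-injective. Hence, if $B$ is a convex subgroup of $\Gamma$ and $(\Gamma,B)$ is $\aleph_1$-saturated, then $(\Gamma,B)\cong(\Gamma/B\amalg B,B)$. Second, we measure quantifier rank in the relational language consisting of $<$ and the graph of $+$. By Ehrenfeucht--Fra\"iss\'e games, the rank $r$ type of a tuple in a finite lexicographic product is determined by the rank $r$ types of its coordinate tuples, even if the convex subgroups given by the product are named. In particular, $(\Gamma,B)\equiv(\Gamma/B\amalg B,B)$ always holds.

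Third, for $N\in\omega$ and $g\in\Gamma\setminus N\Gamma$, let $H_N(g)$ be the largest convex subgroup $H$ with $g\notin N\Gamma+H$. For $N\geq 2$ it is definable uniformly in $g$, since $x\in H_N(g)$ if and only if $g\notin N\Gamma+[0,N|x|]$ (see \cite[Lemma~2.1]{CH}).

\section{Definable valuations}\label{sec:def}

We first prove two results on definable convex subgroups. We then deduce Theorems~\ref{thm:A} and~\ref{thm:B} and compare them with Fact~\ref{fact:kkl}.

\begin{lemma}\label{lem:local}
Let $C\subsetneq B\subseteq E$ be convex subgroups of an ordered abelian group $\Gamma$.
\begin{enumerate}
\item If $B$ is definable in $\Gamma$, then $B/C$ is definable in $E/C$.
\item If $B/C$ is divisible and definable in $\Gamma/C$, then for some prime $q$ the group $\Gamma/B$ has no non-trivial $q$-divisible convex subgroup.
\item If $B/C$ is definable in $\Gamma/C$, then $B$ is definable in $\Gamma$.
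\end{enumerate}
\end{lemma}

\begin{proof}
All properties involved depend only on the theory of $(\Gamma,E,B,C)$, so we may assume that this structure is $\aleph_1$-saturated.

(1) Write $\Gamma=\Gamma/E\amalg E/C\amalg C$, and let $B$ be defined by a formula of rank $r$ with parameters $\bar a$. Whether $(0,y,0)\in B$ depends only on the rank $r$ type of $y$ over the middle coordinates of $\bar a$. There are finitely many such types, and each is definable.

(2) Otherwise, saturation yields a convex subgroup $E'\supsetneq B$ with $E'/B$ divisible. By (1), $B/C$ is a proper non-trivial definable convex subgroup of the divisible group $E'/C$. This contradicts o-minimality.

(3) Suppose first that $g\in B\setminus(q\Gamma+C)$ for some prime $q$. Then $H=H_q(g)$ is definable and $C\subseteq H\subsetneq B$. By (1), $B/H$ is definable in $\Gamma/H$, and so $B$ is definable in $\Gamma$.

Otherwise $B/C$ is divisible. Take $q$ as in (2) and $b\in B\setminus C$. We show that $B$ is the intersection of all groups $H_q(g)$ containing $b$. If $b\in H_q(g)$, then $g\notin q\Gamma+C=q\Gamma+B$, so $B\subseteq H_q(g)$. If $x\notin B$, then the convex subgroup generated by $x$ contains some $g\notin q\Gamma+B$, by the choice of $q$. For this $g$ we have $b\in H_q(g)$ and $x\notin H_q(g)$.
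\end{proof}

The next result is an analogue of the one-parameter definability of initial segments in coloured linear orders; see \cite[Lemma~3.5]{TMI}, which builds on work of Rubin.

\begin{proposition}\label{prop:group}
Every definable convex subgroup $B$ of an ordered abelian group $\Gamma$ is definable with one parameter.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ is rich. Let $B$ be defined by a formula of rank $r$ with parameters $\bar a$, and assume that one parameter does not suffice. Then $\{0\}\neq B\neq\Gamma$, and every element of $\Gamma$ is fixed by some automorphism moving $B$. For $\gamma\notin B$, let $E_\gamma=H_0(\gamma)$ be the largest convex subgroup not containing $\gamma$. For $\delta\in B$, let $D_\delta$ be the smallest one containing $\delta$.

Let $\Gamma_0\preceq\Gamma$ be countable and contain $\bar a$. If $N\in\omega$ and $g\in\Gamma_0\setminus(N\Gamma+B)$, then $H_N(g)\supseteq B$. This inclusion is strict, since automorphisms fixing $g$ preserve $H_N(g)$. By saturation, some $\gamma_0\notin B$ lies in all these groups $H_N(g)$, and some $\delta_0\in B$ satisfies $B\cap\Gamma_0\subseteq D_{\delta_0}$.

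\begin{claim}\label{cl:rank}
Let $D,E$ be convex subgroups with $D_{\delta_0}\subseteq D\subseteq B\subseteq E\subseteq E_{\gamma_0}$. Then $B/D$ is defined in $E/D$ by a parameter-free formula of rank at most $r$.
\end{claim}

\begin{claimproof}
For all $N\in\omega$ we have
\[\Gamma_0\cap(N\Gamma+E)=\Gamma_0\cap(N\Gamma+B)\subseteq N\Gamma_0+D.\]
This persists in elementary extensions, so we may assume that $(\Gamma,E,D)$ is $\aleph_1$-saturated. The display shows that the image $\overline{\Gamma}_0$ of $\Gamma_0$ in $\Gamma/D$ meets $E/D$ trivially and that $\overline{\Gamma}_0\oplus E/D$ is pure in $\Gamma/D$. By pure-injectivity, there is a retraction $\Gamma/D\to E/D$ vanishing on $\overline{\Gamma}_0$. Together with any retraction $\Gamma\to D$, it gives an isomorphism $\Gamma\cong\Gamma/E\amalg E/D\amalg D$ under which the middle coordinates of $\bar a$ are $0$. Now argue as in Lemma~\ref{lem:local}(1).
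\end{claimproof}

Let $[G]$ be the class of an ordered abelian group $G$ under equivalence for sentences of rank $r+1$. These classes form a finite monoid under $\amalg$, and $[Z/X]=[Z/Y][Y/X]$ for convex subgroups $X\subseteq Y\subseteq Z$. By finiteness, there are classes $s$ and $t$ such that $[E_\gamma/B]=s$ for coinitially many positive $\gamma\notin B$, and $[B/D_\delta]=t$ for cofinally many $\delta\in B$. Fix such $\gamma\leq|\gamma_0|$ and $\delta\geq|\delta_0|$, and put $E=E_\gamma$ and $D=D_\delta$.

Choose automorphisms $\sigma$ fixing $\gamma$ and $\tau$ fixing $\delta$ that move $B$. After inverting them if necessary,
\[D\subseteq\tau B\subsetneq B\subsetneq\sigma B\subseteq E.\]
Put $m=[\sigma B/B]=[B/\sigma^{-1}B]$ and $m'=[B/\tau B]=[\tau^{-1}B/B]$. Since $\sigma E=E$ and $\tau D=D$, we have $[E/\sigma B]=s$ and $[\tau B/D]=t$. Hence $s=sm$ and $t=m't$.

There is $\delta'\in B\setminus\sigma^{-1}B$ with $[B/D_{\delta'}]=t$, so $m=t\alpha$ for some class $\alpha$. Likewise there is $\gamma'\in\tau^{-1}B\setminus B$ with $[E_{\gamma'}/B]=s$, so $m'=\beta s$ for some class $\beta$. Therefore
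\[m=t\alpha=m't\alpha=m'm=\beta sm=\beta s=m',\]
and thus $[\sigma B/D]=mt=t$. It follows that $(E/D,B/D)$ and $(E/D,\sigma B/D)$ satisfy the same sentences of rank $r+1$. The formula from Claim~\ref{cl:rank} then defines both $B/D$ and $\sigma B/D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By the Keisler--Shelah Theorem, after passing to an elementary extension we may assume that $Kv$ carries a henselian valuation $\bar u$ whose value group is elementarily equivalent to $B$. Put $u=\bar u\circ v$. We may also assume that $(K,u,v)$ is rich. Since $(uK,\bar u(Kv))\equiv(vK\amalg B,B)$, we may rename $\bar u(Kv)$ as $B$. It is a non-trivial definable convex subgroup of $uK$.

Suppose that $Kv$ is separably closed. Then $B$ is divisible, so $vK$ has no non-trivial divisible convex subgroup by Lemma~\ref{lem:local}(2). The valuation induced by $v$ on the separably closed field $Kv_K$ is therefore trivial. Thus $v=v_K$ is invariant under all automorphisms, and $\pn(K,v)=0$.

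Suppose that $Kv$ is not separably closed. Then $u$ and $v_K$ are comparable proper refinements of $v$. By Lemma~\ref{lem:local}(1) or (3), the convex subgroup $B'$ of $v_KK$ corresponding to $v$ is definable in $v_KK$. By Proposition~\ref{prop:group}, it is definable over $v_K(x)$ for some $x\in K^\times$. An automorphism of $K$ fixing $x$ induces an automorphism of $v_KK$ fixing $v_K(x)$. It thus preserves $B'$ and $\OO_v$. Hence $v$ is definable over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) We may assume that $(K,v)$ is rich. The perfect field $Kv$ is not separably closed, as otherwise $Kv\equiv Kv\pow{\Q}$. If an automorphism moved $v$, then it or its inverse would map $v$ to a proper tame refinement of $v$. This refinement would induce a non-trivial tame valuation on $Kv$.

(2) By Theorem~\ref{thm:A}, it remains to show that $B$ is definable if $v$ is. As in the previous proof, we may assume that $B=\bar u(Kv)$ for a tame valuation $\bar u$ on $Kv$, and that $(K,u,v)$ is rich, where $u=\bar u\circ v$.

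If $Kv$ has positive characteristic, put $C=\{0\}$. Otherwise, let $C$ be the convex subgroup of $B$ generated by the values of the non-zero integers; by saturation, $C\neq B$. In both cases the coarsening of $u$ with value group $uK/C$ is tame. If $v$ is definable, then Lemma~\ref{lem:se} with $F=K$ shows that $B/C$ is definable in $uK/C$. By Lemma~\ref{lem:local}(3), $B$ is definable in $uK\cong vK\amalg B$.
\end{proof}

\begin{remark}\label{rem:kkl}
Under the hypothesis of Fact~\ref{fact:kkl}, there are $N\geq2$ and $g\in vK$ with $H_N(g)=\{0\}$. Indeed, let $g/N\notin vK$ be a limit point of $vK$, or let $g$ be the least positive element. For every $B$ we then have $B=H_N((g,0))$ in $vK\amalg B$. So Theorem~\ref{thm:A} applies, unless no field elementarily equivalent to $Kv$ has a non-trivial henselian valuation. In that case $\pn(K,v)=0$ by the argument for Theorem~\ref{thm:B}(1), as is well known (cf.\ \cite{FJ15}).
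\end{remark}

\begin{example}\label{ex:new}
Let $G=\coprod_\omega\Z$ and $\Gamma=\coprod_\Z(G\amalg\Q)$. For any field $k$, let $v$ be the valuation on $K=k\pow{\Gamma}$ corresponding to the convex subgroup $B=\Q\amalg\coprod_\N(G\amalg\Q)$. Its value group $\bigl(\coprod_{-\N}(G\amalg\Q)\bigr)\amalg G$ is a Hahn sum over a chain without last element. It is therefore densely ordered and closed in its divisible hull, and Fact~\ref{fact:kkl} does not apply.

However, $Kv=k\pow{B}$, and $B$ is the intersection of all groups $H_2(g)$ containing the element $1$ of its first factor $\Q$. So Theorem~\ref{thm:A} applies. The shift of the index set $\Z$ induces an automorphism of $K$ moving $v$, whence $\pn(K,v)=1$.
\end{example}

\section{Main construction and the number of parameters}\label{sec:constr}

In this section we prove Theorem~\ref{thm:C}. Fix distinct primes $p$ and $\ell$ and some $n\in\N$. Let $\F=\F_p^{\alg}$ and $\wp(X)=X^p-X$. A group of automorphisms acts \textbf{inertially} on a valued field if it preserves the valuation ring and acts trivially on the residue field.

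\begin{lemma}\label{lem:data}
There are a finite $\ell$-group $Q$, a subgroup $A\cong(\Z/\ell\Z)^n$ meeting the centre of $Q$ trivially, a faithful simple $\F_p[Q]$-module $V$, and a valued field $(k,\nu)$ with $\F\subseteq k$ and $\trdeg k=n$, such that $Q$ acts faithfully on $k$ over $\F$ and $A$ acts inertially.
\end{lemma}

\begin{proof}
Let $m>n$ be a power of $\ell$. Let $\rho$ be the $\F$-automorphism of $k_1=\F(y_1,\dots,y_n)$ which multiplies $y_1$ by a primitive $m$-th root of unity and fixes the other variables. Let $\nu$ be the valuation giving $y_1-1,y_2,\dots,y_n$ rationally independent positive real values $e_1,\dots,e_n$. The valuations $x\mapsto\nu(\rho^ix)$, for $0\leq i<m$, are pairwise inequivalent and of rank one. By approximation, there is $z\in k_1$ whose conjugates $z_i=\rho^iz$ satisfy $\nu(z_0)=0$ and $\nu(z_i)=e_i$ for $1\leq i\leq n$.

The field $k_2=k_1(z_0^{1/\ell},\dots,z_{m-1}^{1/\ell})$ is Galois over the fixed field of $\rho$, and its Galois group $Q'$ is an $\ell$-group. The Kummer characters $\chi_i$ of $N=\Gal(k_2/k_1)$ attached to the $z_i$ have trivial common kernel, and $Q'$ permutes them transitively. Extend $\nu$ to $k_2$ and let $A\subseteq N$ be its inertia group. Then $\nu k_2=\frac1\ell\nu k_1$, so $A\cong(\Z/\ell\Z)^n$. Moreover, $\chi_0$ is trivial on $A$, because $z_0$ is a unit.

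Choose a simple $\F_p[Q']$-module $V$ such that $\chi_0$ occurs in $V\otimes\F$. Then all $\chi_i$ occur, so $N$ acts faithfully on $V$. Let $Q$ be the quotient of $Q'$ by the kernel of its action on $V$, and let $k$ be the fixed field of that kernel. Then $N$ embeds into $Q$. If $\sigma\in A$ is central in $Q$, then $\chi_i(\sigma)=\chi_0(\sigma)=1$ for all $i$, so $\sigma=1$.
\end{proof}

We fix these data. The dual module $V^*$ is also simple and faithful. For an $\F_p[Q]$-module $L$, let $L_V$ be its $V$-isotypic component, that is, the set of fixed points of the corresponding central idempotent.

\begin{definition}
Let $\KK$ be the class of structures $\LL$ consisting of a perfect field $L\supseteq\F$, constants for $\F$, function symbols for $Q$, a valuation ring $\OO_u$ and a binary relation $R$, such that:
\begin{itemize}
\item[(K1)] $Q$ acts faithfully on $L$ by $\F$-automorphisms preserving $\OO_u$;
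\item[(K2)] $A$ acts inertially on $(L,\nu)$ for some refinement $\nu$ of $u$;
\item[(K3)] $R(a,b)$ holds if and only if $a\in L_V$, $b\in\OO_u\setminus\{0\}$ and $a\notin\wp(L)+b^{-1}\OO_u$.
\end{itemize}
\end{definition}

The valuation $\nu$ is not part of the structure. An equivariant $\F$-embedding of valued fields between members of $\KK$ always preserves $\neg R$, so it is an embedding of structures as soon as it preserves $R$. The class $\KK$ is closed under ultraproducts. It is also closed under unions of chains; for (K2), embed the union into an ultraproduct of the chain.

For $\LL\in\KK$ we write $K=L^Q$, and we extend $\nu$ and its coarsening $u$ to $L^{\alg}$. For non-zero $b\in\OO_u$, let $W_b\subseteq G_K$ be the ramification group of the finest coarsening of $u$ for which $b$ is a unit. Put $W=W_1$. The groups $W_b\subseteq W$ are pro-$p$, so they lie in $G_L$. They are normalised by the decomposition group of $u$. For $a\in L$, let $\alpha_a$ be a root of $\wp(X)=a$.

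\begin{lemma}\label{lem:inertia}
Let $\LL\in\KK$, $a\in L$ and $b\in\OO_u\setminus\{0\}$. Then
\[a\in\wp(L)+b^{-1}\OO_u\iff a\in\wp(L)+\OO_u[b^{-1}]\iff W_b\text{ fixes }\alpha_a.\]
\end{lemma}

\begin{proof}
The first equivalence holds since $x\equiv x^{1/p}$ modulo $\wp(L)$. Put $\OO=\OO_u[b^{-1}]$ and $\alpha=\alpha_a$. We may assume that $\alpha\notin L$. The last condition says that $\OO$ has trivial inertia group in $L(\alpha)/L$. If $a-\wp(c)\in\OO$ with $c\in L$, then the conjugates of $\alpha-c$ are integral with distinct residues, so this condition holds.

Conversely, if it holds, then $\OO$ has either $p$ extensions to $L(\alpha)$, or one extension with separable residue extension of degree $p$. In both cases the integral closure of $\OO$ contains an element whose trace is a unit, and hence an element $\vartheta$ of trace $1$. Let $\tau$ be the automorphism with $\tau\alpha=\alpha+1$, and put $c=\Tr(\vartheta\alpha)$. Then $\alpha-c=-\sum_{i<p}i\,\tau^i(\vartheta)$ is integral, so $a-\wp(c)\in\OO$.
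\end{proof}

In particular, if $R(a,1)$ holds, then $\Delta_a=\{\pm u(b)\mid R(a,b)\}$ is a convex subgroup of $uL$. We denote the corresponding coarsening of $u$ by $v_a$.

In the next three results, $\LL$ is an existentially closed member of $\KK$.

\begin{lemma}\label{lem:galois}
The valuation $u$ is henselian on $K$, and $G_K=W\rtimes P$ for a pro-$\ell$ group $P$. Every finite simple $\F_p[G_K]$-module that is a continuous equivariant quotient of $W$ is isomorphic to $V^*$, with $G_K$ acting through $Q$.
\end{lemma}

\begin{proof}
Let $D\subseteq G_K$ be the decomposition group of $u$, and let $I\subseteq D$ be the inertia group of $\nu$. Then $D$ maps onto $Q$, and the image of $I$ contains $A$. Choose an $\ell$-Sylow subgroup $P$ of $D$ containing an $\ell$-Sylow subgroup of $I$. As $Q$ is an $\ell$-group, $P$ maps onto $Q$ and the image of $P\cap I$ contains $A$.

Call a closed subgroup $U\subseteq W$ \emph{large} if it is normalised by $P$ and if $U\cap W_b$ moves $\alpha_a$ whenever $R(a,b)$ holds. For such $U$, let $K'$ be the fixed field of $UP$ and put $L'=K'L$. Then $\Gal(L'/K')=Q$, and $L'$ satisfies (K1) and (K2) by the choice of $P$. Define $R$ on $L'$ by (K3). By Lemma~\ref{lem:inertia}, this gives an extension of $\LL$ in $\KK$. As it is algebraic and $\LL$ is existentially closed, we obtain $L'=L$. Thus $G_K=UP$, and so $U=W$. Since $W$ itself is large, we also get $G_K=D=W\rtimes P$.

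Now let $W/U$ be a simple quotient not isomorphic to $V^*$. We show that $U$ is large, which is a contradiction. Suppose that $R(a,b)$ holds, and consider the $P$-equivariant homomorphism
\[\chi\colon W\to\Hom(\F_p[Q]a,\F_p),\qquad\chi(\sigma)(a')=\sigma\alpha_{a'}-\alpha_{a'}.\]
Its target is a sum of copies of $V^*$. The $P$-module $\chi(W_b)/\chi(U\cap W_b)$ is a subquotient both of this target and of $W/U$, so it is zero. As $W_b$ moves $\alpha_a$, so does $U\cap W_b$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $(K',w)$ be separably tame with residue field $K$, where $w$ may be trivial, and put $u'=u\circ w$. Let $F$ be a relatively algebraically closed subfield of $K'$ such that $p$ divides the order of $G_F$. Then $u'$ is non-trivial on $F$ and $\trdeg Fu'\geq n$. In particular, if $K'$ has characteristic $p$, then $\trdeg F\geq n+1$.
\end{lemma}

\begin{proof}
The kernel of $G_{K'}\to G_K$ has order prime to $p$. Hence the ramification group $W'$ of $u'$ maps isomorphically onto $W$, and it is the $p$-Sylow subgroup of $G_{K'}$. Let $N$ be the kernel of the surjection $G_{K'}\to G_F$. The image $W'/(W'\cap N)$ of $W'$ is non-trivial and lies in the ramification group of $(F,u')$. So $u'$ is non-trivial on $F$.

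This image has a finite simple $G_{K'}$-module as a quotient, and $N$ acts trivially on it. By Lemma~\ref{lem:galois}, this module is $V^*$. As $V^*$ is faithful, $G_{K'}\to Q$ factors through $G_F$. We obtain a Galois extension $F_1/F$ with group $Q$ inside the unramified extension of $(K',w)$ with residue field $L$. The group $A$ acts inertially on $(F_1,\nu\circ w)$.

The inertia group of $u'$ in $F_1/F$ has order prime to $p$. It therefore embeds $Q$-equivariantly into $\Hom(u'F_1,\F^\times)$, on which $Q$ acts trivially. So it is central in $Q$ and meets $A$ trivially. Hence $A$ acts faithfully on $F_1u'$, and inertially for the valuation $\bar\nu$ induced by $\nu$. It follows that $A$ embeds into $\Hom(\bar\nu(F_1u'),\mu_\ell)$. Thus $\bar\nu(F_1u')$ has rational rank at least $n$. Both bounds now follow from Abhyankar's inequality.
\end{proof}

The following amalgamation result is the main step. Its use of separated bases follows \cite[Chapter~12]{HHM}. Recall that non-zero elements $e_1,\dots,e_r$ of a valued field are \textbf{separated} over a subfield if $u(\sum c_ie_i)=\min u(c_ie_i)$ for all $c_i$ in that subfield. Over a maximal subfield, every finite-dimensional subspace has a separated basis (loc.\ cit.).

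\begin{proposition}\label{prop:amalgam}
Let $a\in L$ satisfy $R(a,1)$ and $\{0\}\neq\Delta_a\neq uL$, and let $\bar x\in K^n$. Then there are an extension $\LL'\in\KK$ of $\LL$, an embedding $g\colon\LL\to\LL'$ fixing $\bar x$, and $b\in L'$ such that $R(g(a),b)$ and $\neg R(a,b)$ hold.
\end{proposition}

\begin{proof}
\emph{Step 1: a maximal subfield containing $\bar x$.} Let $F_0$ be the relative algebraic closure of $\F_p(\bar x)$ in $K$. It is countable, perfect and henselian. By Lemma~\ref{lem:small}, the order of $G_{F_0}$ is prime to $p$, so $F_0$ is tame. A maximal immediate extension $F$ of $F_0$ is also tame, whence $(F_0,u)\preceq(F,u)$. We may therefore embed $F$ over $F_0$ into $K^*$, where $\LL^*$ is a sufficiently saturated ultrapower of $\LL$.

Extend $\nu$ and $u$ from $L^*$ to its algebraic closure $\Omega$, and put $C=F\cdot F_0^{\alg}$. This field is tame with divisible value group and algebraically closed residue field, so $C=F^{\alg}$. The field $F_1=F\cdot(L\cap F_0^{\alg})$ is finite over $F$ and hence maximal. As $L\cap F_0^{\alg}$ is relatively algebraically closed in $L^*$, the fields $L^*$ and $C$ are linearly disjoint over $F_1$.

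Elements $e_i\in L^*$ that are separated over $F_1$ remain separated over $C$. Indeed, let $y=\sum c_ie_i$ with coefficients in a finite extension $F'$ of $F_1$. We may assume that $u(c_1e_1)$ is minimal and $c_1=1$. Since $p\nmid[F':F_1]$, the map $T=[F':F_1]^{-1}\Tr_{L^*F'/L^*}$ is defined. By henselianity it does not decrease values. Thus $u(y)\leq u(\sum T(c_i)e_i)\leq u(e_1)$, as required.

\emph{Step 2: the embedding.} The group $uC$ is countable. In $\LL^*$, the group $\Delta_a$ has no largest element, and $uL^*/\Delta_a$ is non-trivial and $p$-divisible. By saturation, there are $b^-,b^+\in L^*\setminus\{0\}$ of positive value with $R(a,b^-)$ and $\neg R(a,b^+)$, such that the interval $[u(b^-),u(b^+)]$ does not meet $uC$.

Let $(\Omega',u)$ be a sufficiently saturated algebraically closed valued extension of $\Omega$. There is an embedding of valued fields $g\colon\Omega\to\Omega'$ over $C$ such that
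\begin{itemize}
\item $u(g(b^-))>u(b^+)$ and $u\Omega\cap u(g\Omega)=uC$;
\item $\Omega u$ and $(g\Omega)u$ are linearly disjoint over $Cu$.
\end{itemize}
To see this, choose elements $\xi_i$, beginning with $b^-$, whose values form a $\Q$-basis of $u\Omega/uC$. Choose the values of their images successively, each in the required cut and outside the span of $u\Omega$ and the earlier choices. The first can be taken above $u(b^+)$. Further, map lifts of a transcendence basis of $\Omega u/Cu$ to units whose residues are algebraically independent over $\Omega u$. This defines a valued field embedding of a purely transcendental extension of $C$. It extends to $\Omega$ by quantifier elimination for algebraically closed valued fields.

\begin{claim}\label{cl:sep}
Let $e_1,\dots,e_r\in\Omega$ be separated over $C$. Then the $g(e_i)$ are separated over $\Omega$, and the $e_i$ are separated over $g\Omega$.
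\end{claim}

\begin{claimproof}
By symmetry, it suffices to consider $y=\sum c_ig(e_i)$ with $c_i\in\Omega^\times$. We may assume that all terms have the same value. Then $u(c_i/c_1)\in u\Omega\cap u(g\Omega)=uC$. So there are $d_i\in C$ such that all factors on the right of
\begin{equation}\label{eq:residue}
\frac{y}{c_1g(e_1)}=\sum_i\frac{c_i}{d_ic_1}\cdot g\Bigl(\frac{d_ie_i}{e_1}\Bigr)
\end{equation}
are units. The residues of the second factors are linearly independent over $Cu$, hence over $\Omega u$. So the sum is a unit.
\end{claimproof}

\emph{Step 3: the action of $Q$.} Put $M=L^*C$ and $M'=M\cdot gM$. Every finite subset of $M$ lies in the $C$-span of a separated family. By Claim~\ref{cl:sep}, $M'$ is the fraction field of $M\otimes_CM$. Put $\kappa=Mu$. By \eqref{eq:residue} and $uM\cap u(gM)=uC$, the residue field $M'u$ is the fraction field of $\kappa\otimes_{Cu}\kappa$.

The group $G_{K^*}$ preserves $M$ and $C$, so it acts diagonally on $M'$. On $M$ it preserves values and separatedness over $C$. By Claim~\ref{cl:sep}, it thus preserves values on $M'$. On the perfect field $L'=L^*\cdot gL^*$ this action factors through $Q$. Hence $L'$ satisfies (K1), and both the inclusion and $g$ are equivariant maps $L^*\to L'$.

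\emph{Step 4: condition} (K2). Choose a transcendence basis $(\eta_j)$ of $\kappa/Cu$ inside $K^*u$. Let $\Lambda$ be a divisible ordered abelian group containing rationally independent positive elements $\lambda_j$, and let $G_{K^*}$ act on $\kappa\pow{\Lambda}$ coefficientwise. This Hahn field is perfect and henselian. So there is a unique field embedding $s\colon\kappa\to\kappa\pow{\Lambda}$ over $Cu$ which is a section of the residue map and satisfies $s(\eta_j)=\eta_j+t^{\lambda_j}$. By uniqueness, $s$ is equivariant.

The fields $\kappa$ and $s(\kappa)$ are algebraically independent, hence linearly disjoint, over $Cu$. Therefore $M'u$ embeds equivariantly into $\kappa\pow{\Lambda}$. Compose the $t$-adic valuation with the valuation induced by $\nu$ on $\kappa$. The inertia group of $\nu$ in $G_{K^*}$ acts inertially for this composite, and its image in $Q$ contains $A$. Restricting the composite to $L'u$ and composing with $u$ gives the valuation required in (K2).

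\emph{Step 5: preservation of $R$.} Define $R$ on $L'$ by (K3), obtaining $\LL'\in\KK$. Suppose that $R(a_1,b_1)$ holds in $\LL^*$ but not in $\LL'$, and put $\alpha=\alpha_{a_1}\in\Omega$. For any $c$, the condition $u(a_1-\wp(c))\geq-u(b_1)$ is equivalent to $u(\alpha-c)\geq-u(b_1)/p$. By assumption, some $c\in L'$ satisfies it. Write
\[c=\frac{\sum c_ig(e_i)}{\sum d_ig(e_i)},\]
where $c_i,d_i,e_i\in L^*$ and the $e_i$ are separated over $C$. Choose $j$ with $u(d_jg(e_j))$ minimal. By Claim~\ref{cl:sep},
\[u(\alpha-c)=\min_iu\bigl((d_i\alpha-c_i)g(e_i)\bigr)-u\bigl(d_jg(e_j)\bigr)\leq u(\alpha-c_j/d_j).\]
So $c_j/d_j\in L^*$ also satisfies the condition, a contradiction. Exchanging the roles of $L^*$ and $gL^*$ shows that $g$ preserves $R$ as well.

Finally, $R(g(a),g(b^-))$ and $0<u(b^+)<u(g(b^-))$ imply $R(g(a),b^+)$. So we can take $b=b^+$.
\end{proof}

\begin{construction}[Main Construction]\label{constr:main}
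We construct a perfect henselian field $(K,v)$ of characteristic $p$ with $Kv$ not separably closed and $\pn(K,v)=n+1$.

Let $L_0$ be the perfect hull of $k(s,t)$, where $Q$ fixes the variables $s$ and $t$. Let $u$ be trivial on $k$ with $0<Nu(s)<u(t)$ for all $N\in\N$. By Lemma~\ref{lem:data}, this defines some $\LL_0\in\KK$. By the Normal Basis Theorem, there is $\theta\in k$ with $\F_p[Q]\theta\cong V$. Put $a=\theta/t$. Clearly $R(a,t)$ fails. The $t$-adic valuation of $k(s,t)$ is totally ramified in $k(s,t,\alpha_a)$, so $R(a,s)$ holds by Lemma~\ref{lem:inertia}.

As $\KK$ is closed under unions of chains, the usual chain construction gives an extension $\LL\in\KK$ of $\LL_0$ that is \textbf{existentially universal} (cf.\ \cite{HW}). This means that a set of existential formulas in finitely many variables, with finitely many parameters from $L$, is realised in $\LL$ whenever it is realised in an extension of $\LL$ in $\KK$. In particular, $\LL$ is existentially closed.

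Two finite tuples $\bar c,\bar d$ in $\LL$ have the same type as soon as $\bar d$ satisfies the existential type of $\bar c$. Indeed, some embedding of $\LL$ into an ultrapower of $\LL$ then maps $\bar c$ to $\bar d$, so the existential types agree by existential closedness. By existential universality, applied to ultrapowers, the pairs of tuples with the same existential type form a back-and-forth system.

Let $K=L^Q$ and $v=v_a$. As a coarsening of $u$, the valuation $v$ is henselian on $K$. Since $Q$ acts faithfully on $k\subseteq Lv$, the field $Kv$ is not separably closed.

\begin{claim}
$\pn(K,v)\leq n+1$.
\end{claim}

\begin{claimproof}
We work in $L$. The set $S=a+\wp(L)$ is disjoint from $\OO_v$. We show that
\[\MM_v=\{z^{-1}-z'^{-1}\mid z,z'\in S\}.\]
The inclusion from right to left is clear. Let $y\in\MM_v\setminus\{0\}$. As $R(a,y^{1/p^2})$ fails, there is $z\in S$ with $0>v(z)\geq-v(y)/p^2$. Then $v(zy)>v(z^2y)>0$. For $z'=z/(1-zy)$ we get $z'-z=z^2y/(1-zy)\in\MM_v$, and $\MM_v\subseteq\wp(L)$ by Hensel's Lemma. So $z'\in S$ and $z^{-1}-z'^{-1}=y$.

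Thus $v$ is definable in $L$ over $a$. Since $L=K\otimes_{k^Q}k$, its restriction to $K$ is definable in $K$ over $k^Q(t)$. Now apply Lemma~\ref{lem:trdeg}.
\end{claimproof}

\begin{claim}
$\pn(K,v)>n$.
\end{claim}

\begin{claimproof}
Assume that a ring formula $\varphi(y,\bar x)$ with $\bar x\in K^n$ defines $v$ in $K$. By Proposition~\ref{prop:amalgam} and existential universality, there are $a',b\in L$ such that $(a',\bar x)$ satisfies the existential type of $(a,\bar x)$, and $R(a',b)$ and $\neg R(a,b)$ hold. Hence $v_{a'}\neq v_a$ on $L$, and by henselianity also on $K$. On the other hand, $(a',\bar x)$ and $(a,\bar x)$ have the same type in $\LL$. The statement that $\varphi(y,\bar x)$ defines $v_a$ in $K$ belongs to this type. So $\varphi(y,\bar x)$ also defines $v_{a'}$ in $K$, a contradiction.
\end{claimproof}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The value $0$ is attained by trivial valuations and by $\Q_p$. For the value $1$ we use the example from \cite[Section~4]{KKL}: let $G$ be $\Z$ or $\Z[1/p]$, and take the valuation on $k_0\pow{\coprod_\Z G}$ corresponding to $\coprod_\N G$. It satisfies Fact~\ref{fact:kkl} and is moved by the shift. The choices $(k_0,G)=(\Q,\Z)$, $(\F_p,\Z)$ and $(\F_p,\Z[1/p])$ cover the first three cases. Now (1) follows from Theorem~\ref{thm:B}, and (3) follows from Construction~\ref{constr:main}, whose notation we keep.

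(2) If $c$ is not a $p$-th power, then $(x,y)\mapsto x^p+cy^p$ is injective. So over $c$ every finite tuple is interdefinable with a single element, and two parameters suffice.

To attain the value $2$, take $n=3$, so that $\pn(K,v)=4$. Let $w$ be the natural valuation of the tame field $H=K\pow{\Z[1/p]}$, let $\pi$ be the monomial of value $1$, and let $y\in H$ be transcendental over $K(\pi)$. Let $K'$ be the relative separable closure of $K(\pi^{1/p^\infty},y)$ in $H$. It is henselian and has $p$-basis $\{y\}$. As $H/K'$ is immediate, $H^{\alg}$ is the compositum of $H$ and the ramification field of $K'$. Since $H$ is linearly disjoint from the separable closure of $K'$, it follows that $K'$ is separably tame. By Fact~\ref{fact:kkl}, $w$ is definable in $K'$, and hence so is $v'=v\circ w$.

Assume that $v'$ is definable over some $x\in K'$. If $x$ has all its $p$-power roots in $K'$, put $x'=y$. Otherwise, let $x'\in K'\setminus K'^p$ be a $p$-power root of $x$. Let $F$ be the relative algebraic closure of $\F_p(\pi,x,x')$ in $K'$. It is algebraic over a field generated by $x'$ over a perfect field, so $\{x'\}$ is a common $p$-basis of $F$ and $K'$. As $\trdeg F\leq3$, Lemma~\ref{lem:small} shows that $F$ is separably tame. Moreover $wF=wK'$, so $F$ is a base. By Lemma~\ref{lem:se}, $v$ is definable in $K$ over $Fw$. This contradicts Lemma~\ref{lem:trdeg}.

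(4) For $n\in\N$ we construct $(K',v')$ of mixed characteristic with $\pn(K',v')=n$. Let $(\hat K,w)\subseteq(\hat L,w)$ be the fraction fields of the rings of Witt vectors of $K\subseteq L$, with $w(p)=1$. By \cite{KPR}, every maximal purely wild extension $K'$ of $\hat K$ is tame, with residue field $K$ and value group $\Z[1/p]$. Here, purely wild means algebraic and linearly disjoint from the ramification field. Put $v'=v\circ w$.

For every such $K'$ we have $\pn(K',v')\geq n$. Indeed, let $F$ be relatively algebraically closed in $K'$ with $\trdeg F<n$. By Lemma~\ref{lem:small}, $F$ is tame. Thus $wF=\Z[1/p]$, and $F$ is a base. If $v'$ were definable over $F$, then $v$ would be definable over $Fw$ by Lemma~\ref{lem:se}, contradicting Lemma~\ref{lem:trdeg}.

It remains to choose $K'$ so that $n$ parameters suffice. Let $E=L(\alpha_{a'}\mid a'\in\F_p[Q]a)$. By Artin--Schreier theory and the Schur--Zassenhaus Theorem, $\Gal(E/K)\cong V^*\rtimes Q$. This gives an unramified homomorphism $\psi_0\colon G_{\hat K}\to V^*\rtimes Q$.

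Let $F_1$ be the relative algebraic closure in $\hat L$ of the field generated by the Teichm\"uller lifts of a transcendence basis of $k^Q$. Its residue field contains $k$. So $Q$ acts faithfully on $F_1$, and $F_0=F_1^Q\subseteq\hat K$ has transcendence degree $n$. Let $\zeta$ be a primitive $p$-th root of unity. Then $\Gal(F_1(\zeta)/F_0)=Q\times\F_p^\times$ has order prime to $p$. The higher unit groups of $F_1(\zeta)$ satisfy $U_1^p\subseteq U_2$ and $U_1/U_2\cong F_1w\otimes\mu_p$. By Maschke's Theorem, some submodule $T\subseteq U_1/U_1^p$ maps isomorphically onto $\F_p[Q]\theta\otimes\mu_p$.

For $z\in U_1\setminus U_2$, the polynomial $(1+X)^p-z$ is Eisenstein over $\hat L(\zeta)$. So the Kummer extension of $F_1(\zeta)$ given by $T$ has group $\Hom(T,\mu_p)\cong V^*$ and is wildly ramified over $\hat L(\zeta)$. Over $F_0$ its group is $(V^*\rtimes Q)\times\F_p^\times$. We obtain a homomorphism $\psi_1\colon G_{\hat K}\to G_{F_0}\to V^*\rtimes Q$ that agrees with $\psi_0$ modulo $V^*$. As $V^*$ is simple, $\psi_1$ maps the ramification group $\hat W$ of $(\hat K,w)$ onto $V^*$.

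Hence the open subgroup $G'$ on which $\psi_0$ and $\psi_1$ agree satisfies $\hat WG'=G_{\hat K}$. Its fixed field is thus purely wild, and we choose $K'$ to contain it. Then the unramified extension $E'$ of $(K',w)$ with residue field $E$ is the splitting field over $K'$ of some $h\in F_0[X]$.

In $L$ we have $a\notin\wp(L)+\OO_v$, while $a\in\wp(L)+b^{-1}\OO_v$ for all non-zero $b\in\MM_v$. These statements persist in a rich elementary extension of $(K',w,v')$, in which we now work. As in Lemma~\ref{lem:inertia}, they show that $v'$ has non-trivial ramification group in $E'$, while no proper coarsening of $v'$ has. Let $\sigma$ be a field automorphism fixing $h$. The images of $v'$ under $\sigma$ and $\sigma^{-1}$ are comparable with $v'$ and have non-trivial ramification group in $E'$. Neither can be a proper coarsening, so $\sigma$ preserves $v'$. Thus $v'$ is definable over $F_0$, and Lemma~\ref{lem:trdeg} gives $\pn(K',v')\leq n$.
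\end{proof}

\section{Further work}\label{sec:further}

Theorem~\ref{thm:C} settles the number of parameters in each characteristic. Our criterion for definability, however, is exact only for tame fields. For the valuation of Construction~\ref{constr:main}, the hypothesis of Theorem~\ref{thm:A} must fail, so it is not necessary in general.

A perfect defectless henselian field of characteristic $p$ is tame. The defect in Construction~\ref{constr:main} is therefore unavoidable by Theorem~\ref{thm:B}, and our other examples needing two or more parameters inherit it.

\begin{question}
\begin{enumerate}
\item Is every definable defectless henselian valuation definable with one parameter?
\item Does the criterion of Theorem~\ref{thm:B} extend to all defectless henselian fields, once imperfection is taken into account?
\end{enumerate}
\end{question}

\end{document}
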